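\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{An elementary proof of the uniqueness criterion for reduction type covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez-Mar\'in has determined which reduction types have exactly one reduction type cover of a given degree, and has deduced a criterion for the reduction type of a curve to determine that of a tame base change. The original proof goes through the dilated cohomology of graphs. We give a short elementary proof. A cover is recorded by a list of integers, its connected components are counted by a greatest common divisor, and a second cover is produced by changing one entry of the list.

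We also give an example in genus 3 showing that the criterion for curves, unlike the one for covers, is not necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete discretely valued field $K$ whose residue field $k$ is algebraically closed, of characteristic $p\geq 0$. By a curve $C/K$ we mean one that is smooth, proper, geometrically connected and of genus at least $1$. Its \emph{reduction type} is the dual graph of its minimal regular normal crossings model, with each component labelled by its multiplicity and geometric genus. For $p\nmid n$, the field $K$ has just one extension $K(n)$ of degree $n$, and we put $C(n)=C\times_K K(n)$.

Already in genus 2, the tables of Namikawa and Ueno \cite{NU} show that the reduction type of $C$ need not determine that of $C(n)$. Mart\'inez-Mar\'in \cite{MM} recently found the following conditions under which it does. They involve the \emph{weight} $w(Z)$ of a set $Z$ of components, which is the gcd of the multiplicities of the components in $Z$ and of their neighbours.

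\begin{cor}[{\cite[Corollary 1.1]{MM}}]\label{cor: main}
Let $R$ be a reduction type and let $p\nmid n$. Assume that every prime $q\mid n$ falls under one of these cases:
\begin{enumerate}[(a)]
\item $q$ divides neither $w(R)$, nor the weight of any component of positive genus, nor the weight of any cycle;
\item $q\mid w(R)$, there is no cycle, and exactly one component has positive genus;
\item $q\mid w(R)$, there is exactly one cycle, and no component has positive genus.
\end{enumerate}
If $C/K$ has reduction type $R$, then the reduction type of $C(n)$ depends on $R$ and $n$ alone. The assumption is automatic when $C$ has abelian and toric ranks zero.
\end{cor}

This is a consequence of the main theorem of \cite{MM}, which concerns \emph{reduction type covers}. These are the combinatorial candidates for the special fibre after base change (see Section \ref{sec: covers}).

\begin{thm}[{\cite[Theorem 1.2]{MM}}]\label{thm: main}
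Let $R$ be a reduction type and let $n\geq 1$. There is exactly one reduction type cover of $R$ of degree $n$ if and only if every prime $q\mid n$ satisfies {\rm (a)}, {\rm (b)} or {\rm (c)}.
\end{thm}

We prove Theorem \ref{thm: main} directly from the definitions, using spanning trees and the Chinese remainder theorem. We then deduce Corollary \ref{cor: main} from the same local results of Halle and Nicaise \cite{HN} that are used in \cite{MM}. No result of \cite{MM} is assumed.

The expectation is expressed in \cite[Section 1]{MM} that the conditions are also necessary in Corollary \ref{cor: main}, in every genus. Example 2 in Section \ref{sec: examples} shows that this fails in genus 3.

\subsection{Methodology and relation to the literature}

A cyclic cover of the dual graph involves two choices: how many vertices lie above each vertex of positive genus, and how the fibres are glued. In \cite{MM} these are handled separately. For fixed fibre sizes, the gluings are classified by the dilated cohomology group of Len, Ulirsch and Zakharov \cite{LUZ}. That group is computed, and its elements are related to covers without a chosen action. Connected covers are then studied according to whether the group is trivial, cyclic or non-cyclic, the answer is translated back to the graph, and finally the fibre sizes are allowed to vary \cite[Sections 4.1, 4.2 and 4.4]{MM}. We know of no other proof.

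Here we do not classify covers. We record both choices in one integer vector, with an entry for each edge outside a spanning tree and an entry for each vertex of positive genus. The two kinds of entry play the same role in the formula for the number of connected components (Lemma \ref{lem: main}). As a result, (b) and (c) become the single case in which the vector has one entry, and non-uniqueness is always witnessed by the vectors $(1,1,\dots,1)$ and $(q,1,\dots,1)$.

The tools are known. The graphs we write down are the cyclic generalised covers of Poto\v{c}nik and Toledo \cite[Section 3]{PT2}, which extend the voltage graphs of Gross and Tucker \cite{GT}. Lemma \ref{lem: main} is a cyclic version of the normal form and connectivity criterion in \cite{PT1}, and we include its short proof. Earlier, N\'emethi \cite[Section 1]{Nemethi} classified cyclic coverings of graphs with fixed fibre sizes, in connection with surface singularities. He states that the covering is unique if deleting the vertices with a single preimage leaves a forest, which is the mechanism of case (a), and he also treats graphs with one cycle. Regarding the genus of a vertex as a source of extra cycles is familiar from the virtual loops of Amini and Caporaso \cite{AC}.

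From \cite{MM} we keep the ideas of separating the primes dividing $n$, of telling covers apart by the preimage of a cycle, and of using connectedness to constrain $w(R)$. The conclusions of Section \ref{sec: genus} are also in \cite{MM}. There we replace an induction along a tower of fields by the standard appeal to the simple connectedness of $\mathbb{P}^1$.

\subsection{Outline}

Section \ref{sec: prelim} contains the definitions and the results quoted from \cite{HN}. Section \ref{sec: genus} shows that tame base change gives a reduction type cover, which is what links the theorem to curves. Theorem \ref{thm: main} and Corollary \ref{cor: main} are proved in Section \ref{sec: main}, and Section \ref{sec: examples} has two examples.

\subsection*{Notation}

We abbreviate $\gcd(a_1,\dots,a_r)$ to $(a_1,\dots,a_r)$ when no confusion can arise. Graphs are finite, and may have loops and multiple edges. We write $x\in\Gamma$ when $x$ is a vertex or an edge of $\Gamma$. A cycle is regarded as a subgraph, so a connected graph has exactly one cycle when its first Betti number $b_1$ is $1$.

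\subsection*{Convention}

Every edge $e$ has a source $s(e)$ and a target $t(e)$, and morphisms respect them. The orientation is auxiliary: we may reverse an edge at any time, together with all the edges above it. The types $[m]I_r$ and $[m]I_r^*$, which are set aside in \cite{MM}, are allowed here.

\section{Preliminaries}\label{sec: prelim}

\subsection{Reduction types and weights}

An \emph{rnc reduction type} $R$ amounts to a connected graph $\Gamma$, its \emph{dual graph}, in which each vertex $v$ has a multiplicity $m_v\geq 1$ and a genus $g(v)\geq 0$. One requires $m_v$ to divide the sum of the multiplicities at the far ends of the edges at $v$, so that self-intersection numbers are integers. A regular normal crossings model of a curve has such a type, with components as vertices and nodes as edges. The abelian and toric ranks of the curve are $\sum_v g(v)$ and $b_1(\Gamma)$. We call $R$ a \emph{reduction type} if it has no smooth rational $(-1)$-component meeting the others in at most two points. This minimality plays no role in our proof of Theorem \ref{thm: main}, which applies to every rnc reduction type.

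The \emph{weights} of an edge $e$, a vertex $v$ and a subgraph $Z$ are
\[
w(e)=(m_{s(e)},m_{t(e)}),\qquad
w(v)=\gcd\bigl(m_v,\ w(e):e\text{ at }v\bigr),\qquad
w(Z)=\gcd\bigl(w(v):v\text{ a vertex of }Z\bigr),
\]
and $w(R)=w(\Gamma)$. In particular $w(v)\mid w(e)$ whenever $v$ is an end of $e$.

\subsection{Base change and normalisation}

Let $\C/O_K$ be a regular model of $C$ with strict normal crossings (snc), and let $p\nmid n$. Denote by $\C_n$ the normalisation of $\C\times_{O_K}O_{K(n)}$, and by $\C(n)$ the minimal desingularisation of $\C_n$.

\begin{prop}[{\cite[Section 4.1.2.1 and Proposition 4.1.3.2]{HN}}]\label{prop: HN}
\mbox{}
\begin{enumerate}[(1)]
\item The reduced preimage in $\C_n$ of a component $v$ of $\C_k$ is a disjoint union of smooth irreducible curves, each of multiplicity $m_v/(m_v,n)$. Away from the nodes of the special fibre, it is \'etale of degree $(m_v,n)$ over $v$.
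\item Exactly $(w(e),n)$ points of $\C_n$ lie above a node $e$.
\item The model $\C(n)$ is snc. It differs from $\C_n$ only in that each point above a node $e$ is replaced by a possibly empty chain of rational curves. The multiplicities along this Hirzebruch--Jung chain depend only on $m_{s(e)}$, $m_{t(e)}$ and $n$.
\end{enumerate}
\end{prop}

\subsection{Reduction type covers}\label{sec: covers}

Let $R$ be an rnc reduction type with dual graph $\Gamma$, and let $n\geq1$.

\begin{defn}\label{defn: admissible}
An \emph{admissible cover} of degree $n$ is a morphism $f:\Gamma'\to\Gamma$ from a connected graph such that
\begin{enumerate}[(i)]
\item the fibres $f^{-1}(x)$, for $x\in\Gamma$, are the orbits of some automorphism $\sigma$ of $\Gamma'$;
\item the number $\ell_x=|f^{-1}(x)|$ divides $(w(x),n)$, with equality unless $x$ is a vertex of positive genus.
\end{enumerate}
Covers are counted up to isomorphisms commuting with the maps to $\Gamma$. The automorphism $\sigma$ is not part of the data.
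\end{defn}

These are precisely the connected cyclic dilated covers of degree $n$ with dilation datum compatible with $R$, in the sense of \cite[Section 2.7 and Definition 4.12]{MM}. Indeed, $\sigma$ generates an action of $\ZZ/n\ZZ$ with stabilisers of order $n/\ell_x$, and (ii) is the compatibility condition. The dilation above $x$ has to be $n/\ell_x$, and it is harmonic because each vertex above $v$ meets $\ell_e/\ell_v$ lifts of a given end of $e$ at $v$.

The \emph{resolution} of an admissible cover is formed as follows. A vertex $u$ above $v$ receives the multiplicity $m_v/(m_v,n)$ and the genus given by
\begin{equation}\label{eqn: genus}
\ell_v\,(2g(u)-2)=(m_v,n)(2g(v)-2)+\sum_{e\text{ at }v}\bigl((m_v,n)-\ell_e\bigr),
\end{equation}
where loops count twice. Each edge above $e$ is then subdivided by the Hirzebruch--Jung chain belonging to $m_{s(e)}$, $m_{t(e)}$ and $n$ (see Remark \ref{rem: well defined}). A \emph{reduction type cover} of $R$ is such a resolution together with its map to $\Gamma$ \cite[Definitions 4.11 and 4.13]{MM}. No choices are involved, so counting reduction type covers is the same as counting admissible covers.

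\begin{remark}\label{rem: blow up}
Blowing up a node $e$ subdivides it by a vertex of genus $0$ and multiplicity $m_{s(e)}+m_{t(e)}$. This vertex and the two new edges have weight $w(e)$, and the old vertices keep their weights. So conditions (a)--(c) are unaffected, and admissible covers are merely subdivided. It therefore makes no difference whether loops and multiple edges are first blown up, as they are in \cite{MM}.
\end{remark}

\section{Genus formula and components after base change}\label{sec: genus}

\begin{prop}\label{prop: geometric}
Let $\C$ be an snc model of $C$ of type $R$, and let $p\nmid n$. Then the type of $\C(n)$ is a reduction type cover of $R$ of degree $n$.
\end{prop}

\begin{proof}
Since $C$ is geometrically integral, the extension of function fields given by $C(n)\to C$ is Galois, with group $G=\operatorname{Gal}(K(n)/K)\cong\ZZ/n\ZZ$. The scheme $\C_n$ is the normalisation of $\C$ in this extension. Hence $G$ is transitive on each fibre of $\C_n\to\C$, the residue field extensions are normal, and their automorphisms come from $G$ \cite[Chapter V, \S2, no.~2, Theorem 2]{Bourbaki}.

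By Proposition \ref{prop: HN}(1), a point above a node $e$ lies on exactly one component above each end of $e$. So the dual graph $\Gamma'$ of $(\C_n)_k$ maps to $\Gamma$. It is connected by Zariski's connectedness theorem, a generator of $G$ gives (i), and $\ell_e=(w(e),n)$ by Proposition \ref{prop: HN}(2).

Let $u$ be a component above $v$. Then $u\to v$ is a tame Galois cover, unramified away from the nodes, whose group $H$ is cyclic of order $(m_v,n)/\ell_v$. It has $\ell_e/\ell_v$ points above a node $e$ of $v$, so the Riemann--Hurwitz formula gives \eqref{eqn: genus}. The gcd of $|H|$ and of the integers $\ell_e/\ell_v$ is
\[
c=(w(v),n)/\ell_v,
\]
and in particular $\ell_v\mid (w(v),n)$. The inertia group above $e$ has index $\ell_e/\ell_v$ in $H$, so it lies in the subgroup $H_0$ of index $c$. Thus $u/H_0\to v$ is a connected \'etale cover of degree $c$, which forces $c=1$ if $g(v)=0$. This proves (ii). By Proposition \ref{prop: HN}(1) and (3), the type of $\C(n)$ is the resolution of $\Gamma'\to\Gamma$.
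\end{proof}

\begin{remark}\label{rem: well defined}
The definition in \cite{MM} takes for granted that the resolution of every admissible cover, geometric or not, is again an rnc reduction type. For completeness, here is a check. Let $u$ lie above $v$, and let $d_e$ be the multiplicity at the far end of an edge $e$ at $v$.

Put $N=(m_v,n)/\ell_v$. The classes of the $d_e/\ell_v$ in $\ZZ/N\ZZ$ sum to zero, and they generate this group if $g(v)=0$. They are therefore the local monodromies of a connected $\ZZ/N\ZZ$-cover of a compact Riemann surface of genus $g(v)$. Its genus is given by \eqref{eqn: genus}, so $g(u)$ is a non-negative integer.

The chain above $e$ is given by the Hirzebruch--Jung continued fraction of $n'/r$, where $n'=n\ell_e/((m_v,n)(d_e,n))$ and $0\leq r<n'$ is such that $\mu_e=(rm_u+d_e/(d_e,n))/n'$ is an integer. It is empty if $n'=1$. In either case, $\mu_e$ is the multiplicity of the neighbours of $u$ in the direction of $e$, and
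\[
\frac{n}{(m_v,n)}\sum_{e\text{ at }v}\frac{\ell_e}{\ell_v}\,\mu_e\equiv\sum_{e\text{ at }v}\frac{d_e}{\ell_v}\equiv 0\pmod{m_u}.
\]
As $n/(m_v,n)$ is coprime to $m_u$, this is the divisibility required at $u$.
\end{remark}

\section{Main results}\label{sec: main}

\subsection{Results on cyclic covers of graphs}

Let $T$ be a spanning tree of $\Gamma$, and put
\[
P=\{\text{edges not in }T\}\cup\{\text{vertices of positive genus}\}.
\]
The number $\beta=|P|$ does not depend on $T$. Given $a\in\ZZ^P$, set $a_x=0$ for $x\notin P$, and let
\[
\ell_e=(w(e),n)\ \text{ for an edge }e,\qquad \ell_v=(w(v),a_v,n)\ \text{ for a vertex }v.
\]
Define a graph $\Gamma_a$ over $\Gamma$ by taking the fibre above $x$ to be $\{x_i:i\in\ZZ/\ell_x\ZZ\}$, and letting
\[
e_i\ \text{ run from }\ s(e)_i\ \text{ to }\ t(e)_{i+a_e}.
\]
This makes sense because $\ell_v\mid\ell_e$ when $v$ is an end of $e$. Conditions (i) and (ii) of Definition \ref{defn: admissible} hold with $\sigma(x_i)=x_{i+1}$. So $\Gamma_a$ is admissible if and only if it is connected.

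\begin{lemma}\label{lem: main}
For any choice of $T$ and of the orientation, the following hold.
\begin{enumerate}[(1)]
\item Every admissible cover of degree $n$ is isomorphic to $\Gamma_a$ for some $a\in\ZZ^P$.
\item Let $Z\subseteq\Gamma$ be a subgraph with $T\cap Z$ connected, for instance $Z=\Gamma$. The number of connected components of the preimage of $Z$ in $\Gamma_a$ is
\[
\gcd\bigl(n,\ w(Z),\ a_x:x\in P\cap Z\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f:\Gamma'\to\Gamma$ be admissible. Since $\sigma$ is transitive on fibres, an edge can be lifted with either one of its ends prescribed. Proceeding edge by edge, choose lifts $\tilde x$ of the $x\in T$ which form a copy of $T$. For each remaining edge $e$, from $u$ to $v$ say, choose a lift $\tilde e$ with source $\tilde u$, and write its target as $\sigma^{a_e}(\tilde v)$. For each vertex $v\in P$, put $a_v=|f^{-1}(v)|$. Then $\Gamma_a$ and $\Gamma'$ have fibres of the same sizes, and $x_i\mapsto\sigma^i(\tilde x)$ is an isomorphism.

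(2) For $i\in\ZZ$, the elements $x_i$ with $x\in T\cap Z$ form a tree $T_i$. These trees contain all the vertices above $Z$. Two of them, $T_i$ and $T_j$, meet exactly when $i\equiv j \pmod{\ell_v}$ for some vertex $v\in Z$. The other edges above $Z$ are the $e_i$ with $e\in P\cap Z$, and $e_i$ joins $T_i$ to $T_{i+a_e}$. So the connected components correspond to the cosets of the subgroup of $\ZZ$ generated by the $\ell_v$ and the $a_e$, for $v,e\in Z$. Its index is the stated gcd.
\end{proof}

\subsection{Results on reduction type covers}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Observe that ``(b) or (c)'' says exactly that $q\mid w(R)$ and $\beta=1$.

If $\beta=0$, there is only one graph $\Gamma_a$. By Lemma \ref{lem: main}, there is one admissible cover if $(w(R),n)=1$, and none otherwise. This is the assertion of the theorem in this case. From now on let $\beta\geq1$. Then $\Gamma_\one$ is connected, where $\one$ is the vector with all entries $1$, so only uniqueness is in question.

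\smallskip
\textbf{Necessity.} Suppose that a prime $q\mid n$ satisfies none of (a), (b), (c). Then $q\mid w(Z)$ for some $Z$ which is a vertex of positive genus or a cycle. This follows from the failure of (a) if $q\nmid w(R)$, and from $\beta\geq1$ if $q\mid w(R)$. If $Z$ is a cycle through a vertex of positive genus, replace $Z$ by that vertex. Extend a spanning tree of $Z$ to a spanning tree $T$ of $\Gamma$. Then $P\cap Z$ consists of a single element $x$.

Let $a$ be obtained from $\one$ by changing the entry at $x$ to $q$. If $\beta\geq2$, then some entry of $a$ is still $1$. If $\beta=1$, then $q\nmid w(R)$, because (b) and (c) fail. Either way, $\Gamma_a$ is connected by Lemma \ref{lem: main}(2). By the same formula, the preimage of $Z$ has $q$ connected components in $\Gamma_a$ and one in $\Gamma_\one$. These two admissible covers are therefore not isomorphic.

\smallskip
\textbf{Sufficiency.} The case $n=1$ is trivial. Otherwise write $n=n_1\cdots n_r$, where the $n_j$ are powers of distinct primes, and let $\Gamma'$ be admissible of degree $n$. The quotient $\Gamma'/\langle\sigma^{n_j}\rangle$ is connected and has fibres of size $(\ell_x,n_j)$, so it is admissible of degree $n_j$. By the Chinese remainder theorem, applied to each fibre, $\Gamma'$ is the fibre product of these quotients over $\Gamma$. We may thus assume that $n$ is a power of a prime $q$. By Lemma \ref{lem: main}(1), it is enough to compare the connected graphs $\Gamma_a$ for one choice of $T$ and of the orientation.

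Suppose that (a) holds. The vertices of weight divisible by $q$ induce a forest, which we extend to a spanning tree $T$. Every edge outside $T$ has an end of weight prime to $q$, and we make that end its target. Now $(w(v),n)=1$, and so $\ell_v=1$, whenever $v$ is a vertex in $P$ or the target of an edge in $P$. Hence $\Gamma_a$ does not depend on $a$.

Suppose that (b) or (c) holds. Then $a$ is a single integer and $q\mid w(R)$. If $\Gamma_a$ is connected, then $q\nmid a$ by Lemma \ref{lem: main}(2). So $\Gamma_\one$ and $\Gamma_a$ have the same fibres, and $x_i\mapsto x_{ai}$ is an isomorphism $\Gamma_\one\to\Gamma_a$.
\end{proof}

\subsection{Consequences for curves}

\begin{proof}[Proof of Corollary \ref{cor: main}]
In the minimal regular normal crossings model of $C$, blow up the points where a component meets itself. This gives an snc model $\C$ whose type is determined by $R$, and satisfies the same conditions by Remark \ref{rem: blow up}. By Proposition \ref{prop: geometric} and Theorem \ref{thm: main}, the type of $\C(n)$ depends only on $R$ and $n$. The minimal regular normal crossings model of $C(n)$ is reached from $\C(n)$ by repeatedly contracting smooth rational $(-1)$-curves that meet the other components in at most two points \cite[Section 9.3]{Liu}. These contractions can be carried out on the labelled graph, which proves the first assertion.

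If the abelian and toric ranks vanish, then $\beta=0$. An admissible cover of degree $n$ exists by Proposition \ref{prop: geometric}, so $(w(R),n)=1$ by Lemma \ref{lem: main}. Thus every prime $q\mid n$ satisfies (a).
\end{proof}

\begin{remark}
The last paragraph applies to every $n$ with $p\nmid n$. As in \cite[Corollary 1.3]{MM}, it recovers the result of Liu, Lorenzini and Raynaud \cite[Corollary 7.4]{LLR} that, for such a curve, $w(R)$ has no prime factor other than $p$.
\end{remark}

\section{Examples}\label{sec: examples}

The first example illustrates the proof of necessity. The second shows that the map to $\Gamma$ cannot be forgotten in Theorem \ref{thm: main}. In both, $n=2$.

\subsection*{Example 1}

Take the genus 2 type labelled (A) in \cite[Section 1]{MM}. It is a path $v,v',v''$ of components of multiplicity $2$, with two components of multiplicity $1$ attached to $v''$. Here $g(v)=1$ and the other genera are zero. We have $P=\{v\}$, $w(v)=w(v')=2$ and $w(v'')=1$, so $q=2$ satisfies none of the conditions.

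The entry $a_v=1$ gives one vertex above $v$. After contraction, we obtain a cycle formed by a curve of genus $1$ and three rational curves. The entry $a_v=2$ gives two vertices above $v$, and we obtain two curves of genus $1$ joined by a chain of three rational curves. These are the types (A2) and (A1) of \cite{MM}.

\subsection*{Example 2}

Let $\Gamma$ consist of two vertices joined by three paths of length two, and let $R$ give all five vertices multiplicity $2$ and genus $0$. This is a reduction type of genus 3 with $w(R)=2$ and $\beta=2$, so $q=2$ again satisfies none of the conditions.

All fibres have size $2$, so the admissible covers are the connected topological double covers of $\Gamma$. They correspond to the three non-zero homomorphisms $H_1(\Gamma,\ZZ)\to\ZZ/2\ZZ$, each of which vanishes on exactly one of the three cycles. The symmetries of $R$ permute these cycles transitively. Hence the three reduction type covers have the same underlying reduction type. By Proposition \ref{prop: geometric}, if $p\neq2$ and $C$ has type $R$, then the reduction type of $C(2)$ is determined by $R$.

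Such a curve exists over $K=\CC((t))$. The equation $y^2=(x^3-x)^2+t$ defines a regular semistable model $\mathcal X$ of a genus 2 curve, whose special fibre consists of two rational curves meeting in three points. A connected double cover of the dual graph gives a connected \'etale double cover of the special fibre. As $\mathcal X$ is proper and $O_K$ is complete, this lifts to an \'etale cover $\mathcal Y\to\mathcal X$. Base change $\mathcal Y$ to $O_{K(2)}$ and blow up the six nodes, obtaining a regular semistable model. The product of the deck involution and the Galois involution acts freely on this model and on its set of components. The quotient is therefore a regular normal crossings model over $O_K$ of a quadratic twist $C$ of the genus 3 curve $\mathcal Y_K$. Its dual graph is $\Gamma$, and all its components are rational of multiplicity $2$. So $C$ has reduction type $R$, and the conditions of Corollary \ref{cor: main} are not necessary in genus 3.

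\end{document}
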